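\documentclass[11pt, letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\OPTQAP}{\OPT_{\text{\tiny{QAP}}}}
\newcommand{\OPTLC}{\OPT_{\text{\tiny{LC}}}}
\newcommand{\MAXQAP}{\textsc{MaxQAP}}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}

\title{Maximum Quadratic Assignment and Label Cover:\\
\large{From a Constant Gap to a Polynomial Gap}\\
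\large{by a Two-Prover Shuffle Test}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a reduction that turns a constant approximation gap into a polynomial one. Its input is a label cover instance with $m$ edges, at most $\sqrt m$ labels and a single constraint relation; exhaustive search on such instances takes time $2^{\Theta(m\log m)}$. Its output is an instance of label cover, or of the maximum quadratic assignment problem, of size $n=2^{O(m\log\log m)}$ with gap $n^{c}$. Hence, for some $c>0$, neither problem has a polynomial time $n^{c}$-approximation, unless the input problem has an additive approximation scheme with running time $2^{O(m\log\log m)}$. We reach the same conclusion from a second assumption, on sparse constraint satisfaction problems of constant arity. The assumptions are worst-case, but are not known to follow from standard ones.

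The main tool is a test for two provers who get independent questions. It makes them commit to a permutation that is much longer than their messages.
\end{abstract}

\section{Introduction}
The input of the Maximum Quadratic Assignment Problem (\MAXQAP) is a pair $\Gamma=(G,H)$ of $n$-vertex graphs with nonnegative weights $w_G$ and $w_H$. The task is to compute
$$\OPTQAP(\Gamma)=\max_{\varphi}\sum_{u,v\in V_G} w_G(u,v)\,w_H(\varphi(u),\varphi(v)),$$
where $\varphi$ ranges over the bijections from $V_G$ to $V_H$. The problem goes back to Koopmans and Beckmann~\cite{KB}. Its hardness of approximation is derived from the Label Cover problem. As in~\cite{MMS}, we allow arbitrary binary constraints in Label Cover; this version is also called Max 2-CSP. All known polynomial time algorithms for the two problems lose a factor that is polynomial in the size of the instance. We study whether this loss is necessary.

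{\bf Previous Results. } Makarychev, Manokaran and Sviridenko~\cite{MMS} gave an $O(\sqrt n)$-approximation for \MAXQAP, improving on~\cite{NS}. They also reduced Label Cover to \MAXQAP. With parallel repetition~\cite{Raz}, this excludes the ratio $2^{\log^{1-\varepsilon}n}$ unless NP has randomized quasipolynomial time algorithms. Polynomially many repetitions exclude the ratio $n^{\Omega(1/\log\log n)}$, provided that NP requires randomized time $2^{N^{\Omega(1)}}$ on inputs of length $N$.

Dinur~\cite{Dinur16} observed that the repeated game shrinks if the questions are unordered sets. She deduced from Gap-ETH that an $n^{c}$-approximation for Label Cover needs time $n^{\exp(\Omega(1/c))}$. This is a polynomial for each fixed $c$, so it excludes no polynomial ratio; see the discussion in~\cite{DM}. For Densest $k$-Subgraph, a special case of \MAXQAP, Manurangsi~\cite{Man} excluded the ratio $n^{1/(\log\log n)^{O(1)}}$ under ETH. (ETH has recently been reported to be false~\cite{OpenAI}; see also~\cite{SH}.)

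Polynomial hardness follows from the two-query form of the Sliding Scale Conjecture~\cite{BGLR,Mosh}, and from the conjectured hardness of detecting planted dense subgraphs~\cite{BCCFV}. These routes, like all others known to us, start by assuming that some problem with binary constraints is hard with a gap polynomial in its alphabet size.

{\bf Our Results. } We show that a constant gap can serve as the starting point. Call a label cover instance with $m$ edges \emph{uniform} if it has at most $\sqrt m$ labels and all its edges carry the same relation. In other words, we are asked to map a digraph with $m$ edges into a digraph with at most $\sqrt m$ vertices, preserving as many edges as possible. The following theorem is unconditional.

\begin{theorem}\label{thm:amplify}
For every $\varepsilon>0$ there are $c>0$ and a deterministic reduction with the following properties. Its input is a uniform instance $\Upsilon_0$ with $m\ge m_0(\varepsilon)$ edges, and a threshold $\theta$. In time $2^{O(m\log\log m)}$ it outputs a label cover instance $\Upsilon$ on a complete bipartite graph and a number $\beta>0$. If $n$ denotes the size of $\Upsilon$, then
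$$\OPTLC(\Upsilon_0)\ge\theta\ \Rightarrow\ \OPTLC(\Upsilon)\ge\beta,\qquad
\OPTLC(\Upsilon_0)\le\theta-\varepsilon\ \Rightarrow\ \OPTLC(\Upsilon)\le\beta\, n^{-c}.$$
\end{theorem}

At the same size, parallel repetition guarantees only the gap $n^{\Omega(1/\log\log n)}$. Our reduction gives polynomial hardness under either of two assumptions.

\begin{hypothesis}\label{hyp:A}
For some $\varepsilon>0$, no randomized algorithm with running time $2^{O(m\log\log m)}$ estimates the optimum of uniform instances with $m$ edges within additive error $\varepsilon$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:B}
For some integer $\ell$, no randomized algorithm solves the following problem in time $2^{O(N(\log\log N)^2/\log N)}$. We are given $m$ constraints of arity at most $\ell$ on $N$ variables, over an alphabet of size at most $\log^\ell N$. Here $N\le m\le N\log^\ell N$, and each variable occurs in at most $\ell m/N$ constraints. Decide whether the largest satisfiable fraction of constraints is at least $1/2$ or at most $(\log N)^{-1/\ell}$.
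\end{hypothesis}

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:A} or Hypothesis~\ref{hyp:B}. Then there is $c>0$ such that neither Label Cover nor unweighted \MAXQAP{} has a randomized polynomial time $n^{c}$-approximation algorithm.
\end{theorem}

Natural candidate instances for Hypothesis~\ref{hyp:B} are sparse noisy linear equations over a field of size about $\log N$.

The provers in our game hold a permutation of $B$ items, which carries $\Theta(B\log B)$ bits, while they exchange only $O(B\log\log B)$ bits with the verifier. Two earlier ideas enter the construction. Provers can raise their success probability by making two checks succeed together; this is the phenomenon behind the counterexamples to parallel repetition of Feige~\cite{Feige} and of Feige and Verbitsky~\cite{FV}. Guessing the multiset of labels, so that only a permutation remains to be found, is how Cygan et al.~\cite{Cygan} reduce Graph Homomorphism to Subgraph Isomorphism. Our main technical contribution is Theorem~\ref{thm:shuffle}, which says that copying along a permutation is essentially the only way to obtain the full gain.

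{\bf Limitations. } We do not prove NP-hardness, and we do not know how to derive either hypothesis from a standard assumption on 3SAT. The reduction saves slightly less than a logarithmic factor in the exponent, and the usual reductions from 3SAT lose more than that. Both hypotheses ask for less than exponential hardness: they are compatible with algorithms that run in time $2^{L/(\log L)^{0.99}}$, where $L$ is the bit length of a solution. We know of no algorithm that refutes either of them. Our exponent $c$ is far below $1/2$. Our instances have polynomially small optimum even in the ``yes'' case, and their constraints are not projections, so we do not obtain the conjectures of~\cite{BGLR,Mosh}.

\section{Hardness of Approximation}

\begin{definition}[Label Cover Problem]
An instance $\Upsilon$ is a directed graph, a label set $[k]$, and a relation $R_e\subset[k]\times[k]$ for each edge $e$. A labeling $\Lambda$ of the vertices satisfies $e=(u,v)$ if $(\Lambda(u),\Lambda(v))\in R_e$. The largest fraction of edges that one labeling can satisfy is $\OPTLC(\Upsilon)$. The size of $\Upsilon$ is $k$ times the number of vertices.
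\end{definition}

We view an instance on a complete bipartite graph as a game. Alice and Bob receive independent uniformly random vertices (questions) from the two sides, and reply with labels. We pass from Label Cover to \MAXQAP{} by the following result.

\begin{theorem}[Makarychev, Manokaran and Sviridenko~\cite{MMS}]\label{thm:mms}
A randomized polynomial time reduction maps a label cover instance $\Upsilon$, on a simple graph with $\nu$ vertices and at least $2\nu$ edges, to an unweighted \MAXQAP{} instance $\Gamma$ and a number $M>0$. With probability $1-o(1)$,
$$\tfrac12\,M\cdot\OPTLC(\Upsilon)\le\OPTQAP(\Gamma)\le M\cdot\bigl(\OPTLC(\Upsilon)+2/\nu\bigr).$$
\end{theorem}

The upper bound is Corollary~2.8 of~\cite{MMS}. Their Lemma~2.4 gives the lower bound for satisfiable instances. In general, the map in that lemma, applied to an optimal labeling, preserves a binomially distributed number of edges with mean $M\cdot\OPTLC(\Upsilon)$, and the Chernoff bound applies.

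We treat the two hypotheses together through the following notion.

\begin{definition}[Cell Test]
A test with $B$ cells over an alphabet $F$ of size $D$ consists of a family $\calT$ of at most $B$ functions $F\to F$, called types, and a set $\Omega$ of at most $D^B$ seeds. Each seed $\rho$ comes with a query vector $z^\rho\in F^B$ and a set $\calA^\rho\subset F^B$ of accepted replies. An assignment is a sequence $(T_1,\dots,T_B)\in\calT^B$. Its reply to $\rho$ is $(T_1(z^\rho_1),\dots,T_B(z^\rho_B))$.

The test is \emph{passable} if some assignment gives an accepted reply to at least half of the seeds. It is \emph{$\varepsilon$-sound} if, for every assignment, the reply is within Hamming distance $\varepsilon B$ of $\calA^\rho$ for at most a $D^{-\varepsilon B}$ fraction of the seeds.
\end{definition}

In our applications $D=(\log B)^{\Theta(1)}$, and the number of assignments is $B^{\Theta(B)}$. We want a game of size only $D^{O(B)}$, so a prover cannot send an assignment.

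Here is the idea. Alice writes two lists $u$ and $v$ of $B$ symbols each, and Bob writes two lists $u'$ and $v'$. Part of every symbol is dictated by the question. The verifier makes $2B$ checks $u_j\sim u'_j$ and $v_i\sim v'_i$, where $\sim$ is a fixed random relation of density $p$. If the lists are unrelated, the provers win with probability about $p^{2B}$. If both make their second list a rearrangement of the first, by the same permutation $\pi$, then the checks coincide in pairs, and they win with probability about $p^{B}$. So they have a reason to agree on $\pi$ in advance, although they never send it.

We attach to the first list a \emph{sorted} assignment $T_1\preceq\dots\preceq T_B$, where $\preceq$ is a fixed linear order on $\calT$. There are at most $\binom{2B-1}{B}\le4^B$ sorted assignments. The symbol $u_j$ must contain a point on the graph of $T_j$. Then $v_i=u_{\pi(i)}$ contains a point on the graph of $T_{\pi(i)}$, and we can run the cell test on the second list.

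We now fix the parameters. Let $r\ge32$ be an integer, let $D$ be sufficiently large in terms of $r$, and put
$$\Sigma=F^r,\qquad \eta=1/r,\qquad \gamma=\eta^2,\qquad p=D^{-\eta}=|\Sigma|^{-\gamma}.$$
Elements of $\Sigma$ are called symbols. A measure on $\Sigma$ is \emph{spread} if its total mass is at most $1$ and every symbol has mass at most $D^{-1/2}$. A measure on $\Sigma^2$ is spread if both its marginals are. The next lemma is a union bound for a random relation (see the appendix).

\begin{lemma}\label{lem:gadget}
In time $2^{O(|\Sigma|^2)}$ one can find a relation $\sim$ on $\Sigma\times\Sigma$ such that:
\begin{enumerate}
\item for every $a$ there are at least $p|\Sigma|/2$ symbols $a'$ with $a\sim a'$;
\item $\sum_{a\sim a'}\mu(a)\mu'(a')\le 3p$ for all spread measures $\mu,\mu'$ on $\Sigma$;
\item $\sum_{a\sim a',\,b\sim b',\,a\ne b}\mu(a,b)\mu'(a',b')\le 3p^2$ for all spread measures $\mu,\mu'$ on $\Sigma^2$.
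\end{enumerate}
\end{lemma}

We write a symbol as $a=(x(a),y(a),z(a),w(a))\in F^{r-3}\times F\times F\times F$.

\bigskip
\hrule height 0.8pt
\smallskip
\noindent\textbf{Hardness Reduction}

\smallskip
\noindent\textbf{Input}: A test with $B$ cells over $F$.

\smallskip
\noindent\textbf{Output}: A label cover instance $\Upsilon$ on a complete bipartite graph.
\begin{itemize}
\item Alice's question is $(x,y,\rho)\in(F^{r-3})^B\times F^B\times\Omega$. Her answer is $(u,v)\in\Sigma^B\times\Sigma^B$. It is legal if
\begin{itemize}
\item $x(u_j)=x_j$, $y(v_i)=y_i$ and $z(v_i)=z^\rho_i$ for all $i$ and $j$;
\item $(w(v_1),\dots,w(v_B))\in\calA^\rho$;
\item $u$ \emph{fits} some sorted assignment $(T_1,\dots,T_B)$, that is, $w(u_j)=T_j(z(u_j))$ for all $j$.
\end{itemize}
\item Bob's question is $(x',s)\in(F^{r-3})^B\times(F^3)^B$. His answer is $(u',v')\in\Sigma^B\times\Sigma^B$. It is legal if $x(v'_i)=x'_i$ and $(y(u'_j),z(u'_j),w(u'_j))=s_j$ for all $i$ and $j$.
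\item The provers win if both answers are legal, $u_j\sim u'_j$ for all $j$, and $v_i\sim v'_i$ for all $i$.
\end{itemize}
\hrule height 0.8pt
\bigskip

\begin{lemma}[Completeness]\label{lem:complete}
If the test is passable, then $\OPTLC(\Upsilon)\ge\frac12(p/2)^B$.
\end{lemma}
\begin{proof}
Write a passing assignment as $(T_{\pi(1)},\dots,T_{\pi(B)})$, where $(T_1,\dots,T_B)$ is sorted and $\pi$ is a permutation. The provers answer
$$v_i=u_{\pi(i)}=\bigl(x_{\pi(i)},\,y_i,\,z^\rho_i,\,T_{\pi(i)}(z^\rho_i)\bigr),\qquad v'_i=u'_{\pi(i)}=\bigl(x'_i,\,s_{\pi(i)}\bigr).$$
Bob's answer is always legal, and Alice's is legal with probability at least $1/2$. The checks on the second lists repeat those on the first lists. The list $u'$ is uniform on $\Sigma^B$ and independent of Alice's question. So for each of her questions the checks pass with probability at least $(p/2)^B$.
\end{proof}

The soundness proof uses entropy $\Ent$ and mutual information $\Inf$, which we \emph{measure with logarithms to base $|\Sigma|$}. Thus a symbol has entropy at most $1$, an element of $F$ has entropy at most $\eta$, and $\log(1/p)=\gamma$. One bit equals $\kappa=\log_{|\Sigma|}2$. Since $D$ is large, $\kappa\le\eta^3=\eta\gamma$. We use the data processing inequality in the following form: if $P$ and $P'$ are distributions and $C_1,\dots,C_t$ is a partition of their domain, then
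\begin{equation}\label{eq:dpi}
\mathrm{KL}(P\,\|\,P')\ \ge\ \sum_{i}P(C_i)\log\frac1{P'(C_i)}-\log t.
\end{equation}

The next theorem is proved in Section~\ref{sec:shuffle}.

\begin{theorem}[Shuffle Test]\label{thm:shuffle}
There is an absolute constant $C_0$ for which the following holds. Let $\omega=(u,v)$ and $\omega'=(u',v')$ be jointly distributed elements of $\Sigma^B\times\Sigma^B$ that always satisfy $u_j\sim u'_j$ and $v_i\sim v'_i$ for all $i,j$. In each of the $4B$ symbols fix one coordinate, called its tag. Suppose that
\begin{enumerate}
\item[(a)] $\Inf(\omega;\omega')\le(1+\eta)\gamma B$;
\item[(b)] $\Ent(u)\ge(1-4\eta)B$ and $\Ent(v')\ge(1-4\eta)B$;
\item[(c)] the $2B$ tags of $\omega$ have joint entropy at least $2\eta B-2\gamma B$, and so do those of $\omega'$.
\end{enumerate}
Then from $\omega'$ and fresh randomness one can generate a permutation $\pi$ of $[B]$ such that
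$$\Exp\,\bigl|\{i: v_i\ne u_{\pi(i)}\}\bigr|\le C_0\,\eta^{1/4}B.$$
\end{theorem}

The permutation describes Alice's answer, but it is generated from Bob's answer. It therefore knows little about the seed.

\begin{lemma}[Soundness]\label{lem:sound}
If the test is $\varepsilon$-sound and $\varepsilon>\max\{2C_0\eta^{1/4},6\eta\}$, then $\OPTLC(\Upsilon)\le4^Bp^{(1+\eta)B}$.
\end{lemma}
\begin{proof}
Suppose that some deterministic strategy does better. Then there is a sorted assignment $(T_1,\dots,T_B)$ such that the event ``the provers win and $u$ fits $(T_1,\dots,T_B)$'' has probability at least $p^{(1+\eta)B}$. Condition on this event.

The entropy of the pair of questions is now within $(1+\eta)\gamma B$ of its maximum. This has two consequences. First, the mutual information between the questions is at most $(1+\eta)\gamma B$, which gives~(a). Second, any set of components of one question has entropy within $2\gamma B$ of its maximum, even conditioned on the other question. Since $u$ contains $x$ and $v'$ contains $x'$, both have entropy at least $(1-3\eta)B-2\gamma B$, which gives~(b). As tags take the first coordinates of $u_j$ and $v'_i$, and the $y$-coordinates of $v_i$ and $u'_j$. These are distinct components of the questions, which gives~(c).

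Let $\pi$ be given by Theorem~\ref{thm:shuffle}. If $v_i=u_{\pi(i)}$, then $w(v_i)=T_{\pi(i)}(z^\rho_i)$. By Markov's inequality, with probability at least $1/2$ the reply of $(T_{\pi(1)},\dots,T_{\pi(B)})$ to $\rho$ is within distance $\varepsilon B$ of $\calA^\rho$. If $\rho$ were uniform and independent of $\pi$, this probability would be at most $D^{-\varepsilon B}$. The divergence between these two distributions of $(\pi,\rho)$ equals $\log|\Omega|-\Ent(\rho\mid\pi)$. It is at most $2\gamma B$, because $\pi$ is generated from Bob's question. By~(\ref{eq:dpi}),
$$\tfrac12\,\varepsilon\eta B-\kappa\le2\gamma B.$$
Hence $\varepsilon\le6\eta$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:gap}
For every $\varepsilon>0$ there are $r$ and $c>0$ such that the following holds for all large $D$. The instance $\Upsilon$ has size $n\le D^{4rB}$. Put $\beta=\frac12(p/2)^B$. If the test is passable, then $\OPTLC(\Upsilon)\ge\beta$. If it is $\varepsilon$-sound, then $\OPTLC(\Upsilon)\le 4^Bp^{(1+\eta)B}\le\beta n^{-c}$.
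\end{corollary}
\begin{proof}
Choose $r$ so that Lemma~\ref{lem:sound} applies. There are at most $2|\Sigma|^B$ vertices and $|\Sigma|^{2B}$ labels. The ratio of the bounds in Lemmas~\ref{lem:complete} and~\ref{lem:sound} is $D^{\eta^2B}/(2\cdot8^B)\ge D^{\eta^2B/2}$. So we may take $c=\eta^3/8$.
\end{proof}

It remains to construct the tests. In both constructions, $z^\rho$ and membership in $\calA^\rho$ are computable in polynomial time. Logarithms of $m$, $N$ and $q$ are binary.

\begin{lemma}\label{lem:testA}
For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Given a threshold $\theta$ and a uniform instance $\Upsilon_0$ with a sufficiently large number $m$ of edges, one can construct a test with $B=m$ and $D=(\log m)^{\Theta(1)}$. The test is passable if $\OPTLC(\Upsilon_0)\ge\theta$, and $\varepsilon'$-sound if $\OPTLC(\Upsilon_0)\le\theta-\varepsilon$.
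\end{lemma}
\begin{proof}
We use the expander replacement of Papadimitriou and Yannakakis~\cite{PY}. For an absolute constant $d$, there are explicit $d$-regular multigraphs of every size in which each set $S$ of at most half of the vertices has at least $|S|$ outgoing edges. For each vertex of $\Upsilon_0$, place such a graph on the ends of the edges at this vertex. Call the $dm$ new edges \emph{links}.

Choose a prime $q\in[\log^2m,\,2\log^2m]$. Encode the labels $a$ by distinct polynomials $P_a$ over $\mathbb F_q$ of degree less than $\log m$. Two of them agree on at most a $q^{-1/2}$ fraction of $\mathbb F_q$.

The cells are the edges of $\Upsilon_0$. A seed assigns a point of $\mathbb F_q$ to each link. The query to a cell lists the points of the $d$ links at its tail and of the $d$ links at its head. There is one type for each pair of labels $(a,b)$, so there are at most $m$ types. This type returns the values of $P_a$ at the first $d$ points, the values of $P_b$ at the last $d$ points, and a flag that tells whether $(a,b)$ is in the relation. Queries and returned values are encoded in an alphabet of size $D=2q^{2d}$. A reply is accepted if at least $\theta m$ flags are set and the two values reported for each link are equal. A labeling of value at least $\theta$ gives an assignment that is always accepted.

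Let $\OPTLC(\Upsilon_0)\le\theta-\varepsilon$ and $\varepsilon'=\varepsilon/(64d)$. Fix an assignment. We may suppose that it sets at least $(\theta-\varepsilon')m$ flags, since otherwise its reply is never within $\varepsilon'm$ of an accepted one. Give each vertex the label that is most frequent among its edge ends. This labeling satisfies at most $(\theta-\varepsilon)m$ edges, so at least $\varepsilon m/2$ edge ends disagree with it. By expansion, at least $\varepsilon m/4$ links join ends with different labels.

Changing $\varepsilon'm$ cells affects at most $2d\varepsilon'm\le\varepsilon m/8$ links. So if the reply is within $\varepsilon'm$ of an accepted one, then on at least $\varepsilon m/8$ links two different polynomials take the same value. This has probability at most $2^{dm}q^{-\varepsilon m/16}\le D^{-\varepsilon'm}$.
\end{proof}

\begin{lemma}\label{lem:testB}
For every $\ell$ there is $\varepsilon'>0$ with the following property. Given a sufficiently large instance of the problem in Hypothesis~\ref{hyp:B}, one can construct a test with $B=\Theta(N\log\log N/\log N)$ and $D=(\log N)^{\Theta(1)}$. The test is passable if the optimum is at least $1/2$, and $\varepsilon'$-sound if the optimum is at most $\sigma=(\log N)^{-1/\ell}$.
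\end{lemma}
\begin{proof}
We may assume that the alphabet has size $q=\lfloor\log^\ell N\rfloor$. Split the variables into $B$ cells of $t=\lfloor\log N/(2\log q)\rfloor$ variables, padding the last cell. Each cell meets at most $2\ell m/B$ constraints. There is one type for each of the $q^t\le\sqrt N\le B$ ways to assign values to a cell. A query names $\ell$ variables of the cell, and the type returns their values.

Let $s=\lfloor B/(128\ell^2)\rfloor$. Form $s$ disjoint groups of $g=\lfloor m/s\rfloor\ge m/(2s)$ constraints, and drop the fewer than $s$ remaining ones. A seed picks one constraint from each group. A picked constraint is \emph{isolated} if it shares no cell with another picked constraint. We query the variables of the isolated constraints, and send a fixed query to all other cells. A reply is accepted if it satisfies at least $s/8$ isolated constraints. An alphabet of size $D=\max\{t^\ell,q^\ell,g\}$ suffices.

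Suppose that an assignment satisfies half of the constraints. By the Chernoff bound, it satisfies at least $s/4$ picked constraints with probability $1-o(1)$. Each picked constraint fails to be isolated with probability at most $\ell\cdot(2\ell m/B)/g\le1/32$. So with probability at least $3/4$, at most $s/8$ of them are not isolated. Hence the test is passable.

Now let the optimum be at most $\sigma$, and fix an assignment. Isolated constraints use disjoint sets of cells. So if the reply is within $s/16$ of an accepted one, then the assignment satisfies at least $s/16$ picked constraints. The picks are independent, and the expected number of satisfied ones is at most $\sigma m/g\le2\sigma s$. The probability is therefore at most $(32e\sigma)^{s/16}$. For a small enough constant $\varepsilon'$, this is at most $D^{-\varepsilon'B}$, and $\varepsilon'B\le s/16$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:amplify} and~\ref{thm:main}]
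In both tests $D=(\log B)^{\Theta(1)}$, so the relation $\sim$ and the instance $\Upsilon$ are constructed in time $D^{O(B)}$. For Lemma~\ref{lem:testA} this is $2^{O(m\log\log m)}$, and Corollary~\ref{cor:gap} gives Theorem~\ref{thm:amplify}. For Lemma~\ref{lem:testB} it is $2^{O(N(\log\log N)^2/\log N)}$.

Let $c$ be the constant that Corollary~\ref{cor:gap} provides for $\varepsilon'$. A polynomial time $n^{c/2}$-approximation for Label Cover distinguishes passable tests from $\varepsilon'$-sound ones in time $D^{O(B)}$.

For \MAXQAP, apply Theorem~\ref{thm:mms} to $\Upsilon$. Bob has $|\Sigma|^B$ questions, so $2/\nu\le4^Bp^{(1+\eta)B}\le\beta n^{-c}$. With high probability, $\OPTQAP(\Gamma)\ge M\beta/2$ for a passable test, and $\OPTQAP(\Gamma)\le2M\beta n^{-c}$ for an $\varepsilon'$-sound one. The instance $\Gamma$ has $n^{O(1)}$ vertices. So an approximation algorithm whose ratio is a small enough fixed power of the number of vertices again distinguishes the two cases in time $D^{O(B)}$.

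This contradicts Hypothesis~\ref{hyp:B} directly. To contradict Hypothesis~\ref{hyp:A}, apply Lemma~\ref{lem:testA} with $\varepsilon/2$ to all thresholds that are multiples of $\varepsilon/2$, and output the largest accepted threshold.
\end{proof}

\section{Analysis of the Shuffle Test}\label{sec:shuffle}
We now prove Theorem~\ref{thm:shuffle}. The proof has three steps. First we show that every split of the first list is matched by a split of the second list. Then we show that this correspondence comes from a permutation. Finally, we show that the symbols paired by the permutation are equal.

All constants hidden in $O(\cdot)$ in this section are absolute. We regard $\omega$ and $\omega'$ as sequences of symbols indexed by $2B$ positions. For $J\subset[B]$ we write $\bar J=[B]\setminus J$. We often use two standard facts. Conditioning on a variable $S$ changes an entropy or a mutual information by at most $\Ent(S)$; for a random subset of $[B]$ this is at most $\kappa B\le\eta\gamma B$. Conditioning on a function of $X$, or of $X'$, does not increase $\Inf(X;X')$.

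A random symbol $a$ is \emph{heavy} at an outcome if the value it takes there has probability more than $D^{-1/2}$. Otherwise it is \emph{light}. There are at most $\sqrt D$ heavy values. We say heavy or light \emph{given $R$} when we use the conditional distribution of $a$ given the value of $R$. We need two simple lemmas, which are proved in the appendix. By averaging, both also hold conditionally on any random variable.

\begin{lemma}\label{lem:small}
Let $a$ be a random symbol, let $t$ be one of its coordinates, and let $\calH$ be a set of at most $\sqrt D$ symbols. Then
$$\Prob{a\notin\calH}\ge\Ent(a)-\eta\qquad\text{and}\qquad\Prob{a\in\calH}\le\frac2\eta\,\bigl(\eta-\Ent(t)+\kappa\bigr).$$
\end{lemma}

\begin{lemma}\label{lem:price}
Let $a,b,a',b'$ be random symbols.
\begin{enumerate}
\item If always $a\sim a'$, then $\Inf(a;a')\ge\gamma\Prob{a\text{ and }a'\text{ are light}}-3\kappa$.
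\item If always $a\sim a'$ and $b\sim b'$, then
$$\Inf(a,b\,;a',b')\ge\gamma\bigl(1+\Prob{a\ne b}-2\Prob{\text{one of }a,b,a',b'\text{ is heavy}}\bigr)-4\kappa.$$
\end{enumerate}
\end{lemma}

\subsection{Splitting the Lists}
Because of the tags, one prover cannot guess the symbols of the other.

\begin{claim}\label{claim:tags}
Let $\Inf(Y;\omega')\le4\gamma B$. For each position $k$, let $\calH_k$ be a set of at most $\sqrt D$ symbols determined by $Y$. Then $\sum_k\Prob{\omega'_k\in\calH_k}=O(\eta B)$.
\end{claim}
\begin{proof}
By~(c), the tags of $\omega'$ have joint entropy at least $2\eta B-6\gamma B$ given $Y$. By subadditivity and Lemma~\ref{lem:small}, the sum is at most $(2/\eta)(6\gamma B+2\kappa B)$.
\end{proof}

As a result, each unit of entropy in an answer costs $\gamma$ units of mutual information.

\begin{claim}\label{claim:paid}
Let $S$ be a random variable with at most $2^B$ values, and let $A$ and $C$ be disjoint sets of positions determined by $S$. Then
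$$\Inf(\omega_A;\omega'_A\mid\omega_C,S)\ge\gamma\,\Ent(\omega_A\mid\omega_C,S)-O(\eta\gamma B).$$
The same holds with $\omega$ and $\omega'$ exchanged.
\end{claim}
\begin{proof}
Let $R_k$ consist of $S$, $\omega_C$, and the symbols $\omega_j$ with $j\in A$ and $j<k$. By the chain rule and Lemma~\ref{lem:price}, the left side is at least
$$\gamma\sum_k\Prob{k\in A;\ \omega_k\text{ and }\omega'_k\text{ are light given }R_k}-6\kappa B.$$
By Lemma~\ref{lem:small} and the chain rule,
$$\sum_k\Prob{k\in A;\ \omega_k\text{ is light given }R_k}\ge\Ent(\omega_A\mid\omega_C,S)-2\eta B.$$
By Claim~\ref{claim:tags} with $Y=(\omega,S)$, the expected number of positions $k$ at which $\omega'_k$ is heavy given $R_k$ is $O(\eta B)$. This proves the inequality. We used only (a), (c) and the first part of Lemma~\ref{lem:price}, and these are symmetric in the two provers.
\end{proof}

\begin{claim}\label{claim:full}
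Each of $u,v,u',v'$ has entropy at least $B-O(\eta B)$.
\end{claim}
\begin{proof}
By the chain rule and Claim~\ref{claim:paid},
$$\Inf(\omega;\omega')\ge\Inf(v;v')+\Inf(u;u'\mid v)\ge\gamma\bigl(\Ent(v')+\Ent(u\mid v)\bigr)-O(\eta\gamma B).$$
Now (a) and (b) give $\Ent(u\mid v)=O(\eta B)$. Hence $\Ent(v)\ge\Ent(u)-O(\eta B)$. In the same way, the bound $\Inf(\omega;\omega')\ge\Inf(u;u')+\Inf(v;v'\mid u')$ gives $\Ent(v'\mid u')=O(\eta B)$, and so $\Ent(u')\ge\Ent(v')-O(\eta B)$.
\end{proof}

The next lemma is the central step. At each position of the first list we reveal the symbol of just one prover, as in Raz's proof of the parallel repetition theorem~\cite{Raz}. This uses up almost all of the mutual information. The provers must still pass the checks on the second list, so almost every such check must be settled on one of the two sides.

\begin{lemma}\label{lem:split}
For every random set $J\subset[B]$, which may depend on $(\omega,\omega')$, there is a random set $K\subset[B]$ such that
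$$\Ent(v_K\mid u_J,J,K)+\Ent(v'_{\bar K}\mid u'_{\bar J},J,K)=O(\sqrt\eta B).$$
\end{lemma}
\begin{proof}
Put $R=(J,u_J,u'_{\bar J})$. By the chain rule,
$$\Inf(\omega;\omega'\mid J)\ge\Inf(u_J;u'_J\mid J)+\Inf(u_{\bar J};u'_{\bar J}\mid u_J,J)+\Inf(\omega;\omega'\mid R).$$
The left side is at most $\gamma B+O(\eta\gamma B)$. By Claim~\ref{claim:paid} and~(b), the first two terms on the right add up to at least $\gamma\Ent(u\mid J)-O(\eta\gamma B)\ge\gamma B-O(\eta\gamma B)$. Therefore
\begin{equation}\label{eq:left}
\Inf(\omega;\omega'\mid R)=O(\eta\gamma B).
\end{equation}

Let $K$ be the set of those $i$ for which the conditional distribution of $v'_i$, given the actual value of $(\omega,R)$, has entropy greater than $2\sqrt\eta$. Then $K$ is a function of $(\omega,R)$, and
\begin{equation}\label{eq:bob}
\Ent(v'_{\bar K}\mid\omega,R)\le2\sqrt\eta B.
\end{equation}
Let $R_i$ consist of $R$, $K$, and the symbols $v_j$ with $j\in K$ and $j<i$. Conditioning on $K$ does not increase the left side of~(\ref{eq:left}). So the chain rule and Lemma~\ref{lem:price} give
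$$\sum_i\Prob{i\in K;\ v_i\text{ and }v'_i\text{ are light given }R_i}=O(\eta B).$$
Fix a value of $(\omega,R)$ for which $i\in K$. It determines $R_i$ and $v_i$. Thus it determines whether $v_i$ is light given $R_i$, and which values of $v'_i$ are heavy given $R_i$. By Lemma~\ref{lem:small} and the definition of $K$, the symbol $v'_i$ avoids these values with conditional probability at least $2\sqrt\eta-\eta\ge\sqrt\eta$. Hence
$$\sum_i\Prob{i\in K;\ v_i\text{ is light given }R_i}=O(\sqrt\eta B).$$
By Lemma~\ref{lem:small} and the chain rule,
\begin{equation}\label{eq:alice}
\Ent(v_K\mid R,K)=O(\sqrt\eta B).
\end{equation}

Finally, we drop $\omega$ from the conditioning in~(\ref{eq:bob}), keeping $(u'_{\bar J},J,K)$, and we drop $u'_{\bar J}$ from the conditioning in~(\ref{eq:alice}). Each entropy grows by at most $\Inf(\omega;\omega'\mid J,K)=O(\gamma B)$.
\end{proof}

\subsection{Finding the Permutation}
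The provers may use different permutations on different outcomes, so we now pass from entropies to individual outcomes. For a value $\omega=(u,v)$ and sets $J,K\subset[B]$, let $P_{J,K}(\omega)$ be the probability that a fresh sample of Alice's answer agrees with $\omega$ on $u_J$ and $v_K$. Put
$$h_\omega(J,K)=\log\frac1{P_{J,K}(\omega)},\qquad e_\omega(J,K)=h_\omega(J,K)-\frac{|J|+|K|}2.$$
Define $h_{\omega'}$ and $e_{\omega'}$ in the same way from Bob's answer. One should think of $e_\omega(J,K)$ as being small when $u_J$ and $v_K$ carry the same information.

If $J$ and $K$ are determined by a random variable $S$, then
\begin{equation}\label{eq:transfer}
\Ent(u_J,v_K\mid S)\le\Exp\,h_\omega(J,K)\le\Ent(u_J,v_K\mid S)+\Ent(S).
\end{equation}
Indeed, fix a value $s$ of $S$, and with it the two sets. Given $S=s$, the difference between the middle and the left expression is the divergence of the conditional distribution of $(u_J,v_K)$ from the unconditional one. It lies between $0$ and $\log(1/\Prob{S=s})$.

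\begin{claim}\label{claim:delta}
There is a function $\Delta=\Delta(\omega,\omega')\ge0$ with $\Exp\,\Delta=O(\sqrt\eta B)$ for which the following holds at every outcome. Both $e=e_\omega$ and $e=e_{\omega'}$ satisfy, for all sets,
\begin{align}
e(J,K)&\ge\tfrac12\bigl||J|-|K|\bigr|-\Delta,\label{eq:p1}\\
e(J_1\cap J_2,K_1\cap K_2)+e(J_1\cup J_2,K_1\cup K_2)&\le e(J_1,K_1)+e(J_2,K_2)+\Delta,\label{eq:p2}\\
e(J,K_1)&\le e(J,K_2)+\tfrac12|K_1\sd K_2|+\Delta.\label{eq:p3}
\end{align}
Moreover, for every $J$ there is a set $K$ such that
\begin{equation}\label{eq:p4}
e_\omega(J,K)\le\Delta\qquad\text{and}\qquad e_{\omega'}(\bar J,\bar K)\le\Delta.
\end{equation}
\end{claim}
\begin{proof}
Consider one of (\ref{eq:p1})--(\ref{eq:p3}) with $\Delta=0$. At each outcome, let $S$ be the tuple of sets that violates it by the largest amount. This amount is nonnegative, because empty sets give equality. Since $\Ent(S)\le4\kappa B$, inequality~(\ref{eq:transfer}) lets us replace each expectation $\Exp\,h$ by an entropy conditioned on $S$, with error $O(\kappa B)$.

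For~(\ref{eq:p2}) the resulting inequality is the submodularity of entropy. For~(\ref{eq:p3}) it reads
$$\Ent(u_J,v_{K_1}\mid S)\le\Ent(u_J,v_{K_2}\mid S)+\Exp|K_1\setminus K_2|,$$
which is true. We treat~(\ref{eq:p1}) as the two inequalities $h(J,K)\ge|J|$ and $h(J,K)\ge|K|$. By Claim~\ref{claim:full},
$$\Ent(u_J\mid S)\ge\Ent(u\mid S)-\Exp|\bar J|\ge\Exp|J|-O(\eta B),$$
and likewise for $v_K$. The same applies to Bob. Hence the largest violation $\Delta_1$ of (\ref{eq:p1})--(\ref{eq:p3}) has expectation $O(\eta B)$.

Next, put $\Delta_2=\max_J\min_K\bigl(e_\omega(J,K)+e_{\omega'}(\bar J,\bar K)\bigr)$. Let $J$ attain the maximum, and take $K$ from Lemma~\ref{lem:split}. By~(\ref{eq:transfer}) with $S=(J,K)$,
$$\Exp\,\Delta_2\le\Exp\,h_\omega(J,K)+\Exp\,h_{\omega'}(\bar J,\bar K)-B\le\Exp|J|+\Exp|\bar J|-B+O(\sqrt\eta B)=O(\sqrt\eta B).$$
All values of $e_\omega$ and $e_{\omega'}$ are at least $-\Delta_1$. Thus $\Delta=\Delta_2+3\Delta_1$ is at least $\Delta_1$, and it satisfies~(\ref{eq:p4}).
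\end{proof}

For a permutation $\pi$ of $[B]$, define its defect at $\omega$ as
$$d_\omega(\pi)=\max_{K\subset[B]}e_\omega(\pi(K),K)\ge0,$$
and define $d_{\omega'}(\pi)$ likewise. The next lemma concerns a single outcome. Its proof rounds an approximate homomorphism of Boolean algebras to an exact one (compare Farah~\cite{Farah}), by the dictatorship test of Parnas, Ron and Samorodnitsky~\cite{PRS}. We use the linearity test~\cite{BLR} in the form proved in~\cite{BCHKS}: if $f:\mathbb F_2^B\to\mathbb F_2$ violates $f(x+y)=f(x)+f(y)$ on a $\delta$ fraction of the pairs, then $f$ differs from some linear function on at most a $\delta$ fraction of the points.

\begin{lemma}\label{lem:perm}
Fix an outcome $(\omega,\omega')$, and let $\Delta=\Delta(\omega,\omega')$.
\begin{enumerate}
\item Some permutation $\pi$ has $d_\omega(\pi)=O(\Delta)$.
\item Every permutation $\pi$ has $d_{\omega'}(\pi)=O(d_\omega(\pi)+\Delta)$ and $d_\omega(\pi)=O(d_{\omega'}(\pi)+\Delta)$.
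\end{enumerate}
\end{lemma}
\begin{proof}
We start with an observation. Let $\lambda\ge0$, and suppose that $e_\omega(J_s,K_s)\le\lambda$ for $s=1,2,3$. By (\ref{eq:p1}) and (\ref{eq:p2}), the intersection of any nonempty subfamily of these pairs has $e_\omega\le O(\lambda+\Delta)$. By~(\ref{eq:p1}), the sizes of its two components differ by $O(\lambda+\Delta)$. By inclusion and exclusion, each of the eight regions in the Venn diagram of $J_1,J_2,J_3$ has the same size, up to $O(\lambda+\Delta)$, as the corresponding region for $K_1,K_2,K_3$. The same is true for $e_{\omega'}$.

\medskip
I. Let $f(J)$ be a set $K$ that satisfies~(\ref{eq:p4}). By the observation, all sets $J,J_1,J_2$ satisfy $|f(J)|=|J|\pm O(\Delta)$ and
\begin{align}
\bigl|f(J_1\sd J_2)\sd f(J_1)\sd f(J_2)\bigr|&=O(\Delta),\label{eq:xor}\\
\bigl|f(J_1\cap J_2)\sd\bigl(f(J_1)\cap f(J_2)\bigr)\bigr|&=O(\Delta).\label{eq:and}
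\end{align}
For each $i$, apply the linearity test to the indicator of $i\in f(J)$, as a function of $J$. We get sets $S_i\subset[B]$ such that the map
$$g(J)=\{i:|J\cap S_i|\text{ is odd}\}$$
satisfies $|f(J)\sd g(J)|=O(\Delta)$ on average over $J$. Every set $J$ equals $J_1\sd(J\sd J_1)$, and for a uniformly random $J_1$ both terms are uniform. So by~(\ref{eq:xor}), we have $|f(J)\sd g(J)|=O(\Delta)$ for \emph{every} $J$. In particular, $g$ satisfies~(\ref{eq:and}) and $|g(J)|=|J|\pm O(\Delta)$.

Let $x$ and $y$ be the indicator vectors of $J_1$ and $J_2$. Then $i$ lies in $g(J_1\cap J_2)\sd(g(J_1)\cap g(J_2))$ exactly when $\sum_{j\ne k\in S_i}x_jy_k$ is odd. If $|S_i|\ge2$, this bilinear form is nonzero, so it is odd with probability at least $1/4$. Hence $|S_i|\ge2$ for only $O(\Delta)$ indices $i$. Also $S_i=\varnothing$ for only $O(\Delta)$ indices, since $|g([B])|\ge B-O(\Delta)$.

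On the set $K^*$ of the remaining indices, write $S_i=\{\pi_0(i)\}$. As $g(\pi_0(K^*))\supset K^*$, we have $|\pi_0(K^*)|\ge B-O(\Delta)$. So some permutation $\pi$ agrees with $\pi_0$ on $B-O(\Delta)$ indices. Then $|f(\pi(K))\sd K|=O(\Delta)$ for every $K$. Now (\ref{eq:p3}) and (\ref{eq:p4}) give $d_\omega(\pi)=O(\Delta)$.

\medskip
II. Let $\pi$ be any permutation, and put $\lambda=d_\omega(\pi)+\Delta$. Fix $K$ and let $J=\pi(K)$. Both $e_\omega(J,K)$ and $e_\omega(J,f(J))$ are at most $\lambda$. By the observation, $|K\sd f(J)|=O(\lambda)$. By (\ref{eq:p3}) and (\ref{eq:p4}),
$$e_{\omega'}(\pi(\bar K),\bar K)\le e_{\omega'}\bigl(\bar J,\overline{f(J)}\bigr)+O(\lambda)\le O(\lambda).$$
Since $K$ was arbitrary, $d_{\omega'}(\pi)=O(\lambda)$. The other direction is symmetric.
\end{proof}

We need a permutation that has small defect at $\omega$ and yet reveals little about either answer. Given $\omega'$, draw a second answer $\tilde\omega$ for Alice from the conditional distribution of $\omega$, using fresh randomness. \emph{Let $\pi$ be a permutation that minimizes $d_{\tilde\omega}$}, with ties broken by a fixed rule.

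The pair $(\tilde\omega,\omega')$ has the same distribution as $(\omega,\omega')$. Apply both parts of Lemma~\ref{lem:perm} to $(\tilde\omega,\omega')$, and then the second part to $(\omega,\omega')$. We get
$$d_\omega(\pi)=O\bigl(\Delta(\tilde\omega,\omega')+\Delta(\omega,\omega')\bigr).$$
Since $\omega$ and $\tilde\omega$ are independent given $\omega'$, we also have
\begin{equation}\label{eq:markov}
\Inf(\omega;\omega'\mid\pi)\le(1+\eta)\gamma B,\qquad\Inf(\pi;\omega)\le2\gamma B,\qquad\Inf(\omega,\pi\,;\omega')\le4\gamma B.
\end{equation}
Together with Claims~\ref{claim:full} and~\ref{claim:delta}, this gives a number $\delta=O(\sqrt\eta)$ such that
\begin{equation}\label{eq:delta}
\Exp\,d_\omega(\pi)\le\delta B,\qquad\Ent(u\mid\pi)\ge(1-\delta)B,\qquad\Ent(v\mid\pi)\ge(1-\delta)B.
\end{equation}

\subsection{Paired Symbols Are Equal}
Put $a_i=u_{\pi(i)}$, $b_i=v_i$, $a'_i=u'_{\pi(i)}$ and $b'_i=v'_i$. Fix $K\subset[B]$. By the left inequality in~(\ref{eq:transfer}) with $S=\pi$, and by~(\ref{eq:delta}),
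$$\Ent(a_K,b_K\mid\pi)\le\Exp\,h_\omega(\pi(K),K)\le|K|+\delta B.$$
Hence $\Ent(a_{\bar K}\mid\pi,a_K,b_K)\ge|\bar K|-2\delta B$. By subadditivity,
\begin{equation}\label{eq:fresh}
\sum_{i\notin K}\bigl(1-\Ent(a_i\mid\pi,a_K,b_K)\bigr)\le2\delta B.
\end{equation}
The same bound holds with $b_i$ in place of $a_i$.

Now reveal the pairs $(a_i,b_i)$ in a uniformly random order $\tau$, independent of everything else. For $s=0,\dots,B-1$, let $R_s$ consist of $\pi$, $\tau$ and the first $s$ pairs, and let $i_s$ be the next index. Let $q_s$ be the probability that one of $a_{i_s},b_{i_s},a'_{i_s},b'_{i_s}$ is heavy given $R_s$.

The index $i_s$ is uniform among the $B-s$ unrevealed indices. By~(\ref{eq:fresh}) and Lemma~\ref{lem:small}, Alice's two symbols contribute at most
$$\min\Bigl\{1,\ \frac{4\delta B}{B-s}+2\eta\Bigr\}$$
to $q_s$. We use the bound $1$ when $B-s\le\sqrt\delta B$, and the second bound otherwise. The sum over $s$ is then $O(\eta^{1/4}B)$. Bob's symbols contribute $O(\eta B)$ in total, by~(\ref{eq:markov}) and Claim~\ref{claim:tags} with $Y=(\omega,\pi,\tau)$; here we use that each of his positions occurs in exactly one step. Thus $\sum_sq_s=O(\eta^{1/4}B)$.

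By~(\ref{eq:markov}), the chain rule, and the second part of Lemma~\ref{lem:price},
\begin{align*}
(1+\eta)\gamma B\ \ge\ \Inf(\omega;\omega'\mid\pi,\tau)
&\ \ge\ \sum_s\Inf\bigl(a_{i_s},b_{i_s}\,;a'_{i_s},b'_{i_s}\mid R_s\bigr)\\
&\ \ge\ \gamma\Bigl(B+\Exp\,\bigl|\{i:a_i\ne b_i\}\bigr|-2\sum_sq_s\Bigr)-4\kappa B.
\end{align*}
Since $\kappa\le\eta\gamma$, we conclude that $\Exp\,|\{i:v_i\ne u_{\pi(i)}\}|=O(\eta^{1/4}B)$. This proves Theorem~\ref{thm:shuffle}.\qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Put each ordered pair into the relation independently with probability $p$. Let $L=\lfloor D^{1/8}\rfloor$. With high probability the first property holds, and so do the following two.
\begin{itemize}
\item If $a_1,\dots,a_L$ are distinct and $a'_1,\dots,a'_L$ are distinct, then $a_j\sim a'_k$ for at most $2pL^2$ pairs $(j,k)$.
\item If $a_1,\dots,a_L,b_1,\dots,b_L$ are $2L$ distinct symbols, $a'_1,\dots,a'_L$ are distinct, and $b'_1,\dots,b'_L$ are distinct, then at most $2p^2L^2$ pairs $(j,k)$ have both $a_j\sim a'_k$ and $b_j\sim b'_k$.
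\end{itemize}
Indeed, for fixed sequences the $L^2$ events are independent, so each bound fails with probability at most $e^{-p^2L^2/3}$. There are at most $|\Sigma|^{4L}$ choices of the sequences. As $r\ge32$, we have $p^2L\ge D^{1/16}/2$, which is much larger than $\ln|\Sigma|=r\ln D$. The first property also follows from the Chernoff bound. A relation with these three finite properties can be found by exhaustive search.

We now derive the third property of the lemma. Remove from $\mu$ the pairs with $a=b$. Draw $L$ independent samples from $\mu$ and $L$ from $\mu'$, where the missing mass gives a blank. The sum in question is the expected fraction of pairs $(j,k)$ for which both samples are not blank and both relations hold. Since the measures are spread, the samples that are not blank violate the distinctness conditions with probability at most $6\binom L2D^{-1/2}\le3D^{-1/4}\le p^2$. If they do not, we fill the blanks with unused symbols and see that the fraction is at most $2p^2$. So the sum is at most $3p^2$. The second property follows in the same way from the first item above.
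\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $q=\Prob{a\in\calH}$. Revealing whether $a\in\calH$ costs at most $\kappa$. Given $a\in\calH$, both $a$ and $t$ have entropy at most $\log\sqrt D=\eta/2$. Therefore
$$\Ent(a)\le\kappa+q\eta/2+(1-q)\le(1-q)+\eta,\qquad\Ent(t)\le\kappa+q\eta/2+(1-q)\eta.$$
Rearranging gives both inequalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Mutual information is the divergence of the joint distribution $P$ from the product $P'$ of the two marginal distributions. We apply~(\ref{eq:dpi}). Note that the restriction of a distribution to its light values is a spread measure, and that $\log3\le2\kappa$.

For the first part, let $C_1$ be the set of pairs of light values with $a\sim a'$, and let $C_2$ be its complement. By Lemma~\ref{lem:gadget}, $P'(C_1)\le3p$. Hence $\Inf(a;a')\ge P(C_1)(\gamma-2\kappa)-\kappa$.

For the second part, consider the quadruples of light values with $a\sim a'$ and $b\sim b'$. Let $C_1$ contain those with $a=b$, let $C_2$ contain those with $a\ne b$, and let $C_3$ contain all other quadruples. By Lemma~\ref{lem:gadget}, $P'(C_1)\le3p$ and $P'(C_2)\le3p^2$. Hence
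$$\Inf(a,b\,;a',b')\ge\gamma P(C_1)+2\gamma P(C_2)-4\kappa.$$
It remains to note that $P(C_3)$ is the probability that one of the four symbols is heavy, that $P(C_1)+P(C_2)=1-P(C_3)$, and that $P(C_2)\ge\Prob{a\ne b}-P(C_3)$.
\end{proof}

\end{document}
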